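# A sharp percolation transition in the LCCC kinetic opinion exchange model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat rigorously the clusters of agents with opinion at least $\Omega$ in the steady state of the square lattice LCCC model with random sequential pair updates. For every $\Omega\in(0,1]$ we prove that the percolation transition is sharp: cluster radii have exponential tails at every conviction below the threshold $\lambda_c^p(\Omega)$. As $\Omega\to0$ this threshold tends to the ordering threshold $\lambda_c$. We show that $2/3<\lambda_c\le e/4$, so the limit is not the value $2/3$ reported from simulations. Correlations decay exponentially throughout the ordered phase, and in particular at any percolation threshold lying in it. We obtain corresponding results for the generalised model. The critical exponents are not determined, but the reported cluster size exponent $1.82$ cannot be asymptotic.

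## I. Introduction

In independent percolation a single threshold separates a phase with an infinite cluster from a phase in which large clusters are exponentially rare [1]. This property, called sharpness, is harder to establish for clusters produced by a dynamics. Van den Berg proved it for the steady state of the planar contact process [2]. Duminil-Copin, Raoufi and Tassion developed a general method [3] based on the decision tree inequality of O'Donnell, Saks, Schramm and Servedio (OSSS) [4]. It has since been applied to planar spin dynamics [5] and to constrained-degree percolation [6].

Opinion dynamics supplies natural dependent percolation problems. In the LCCC model of Lallouache, Chakrabarti, Chakraborti and Chakrabarti [7], pairs of agents exchange continuous opinions, and order appears when a conviction parameter $\lambda$ exceeds about $2/3$. Sen [8] separated conviction from influence. Chandra [9] simulated both models on the square lattice and found a percolation transition of the sites with opinion at least $\Omega$. The threshold appeared to approach $2/3$ as $\Omega\to0$. The fitted exponents $\beta/\nu=0.130$, $1/\nu=0.80$ and $\tau=1.82$ were taken to indicate a new universality class. Later reviews repeat this conclusion [10] and report that the lattice barely affects the ordering threshold [11]. To our knowledge, none of these lattice statements has been proved.

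In this paper we prove that the percolation transition exists and is sharp, identify its limit as $\Omega\to0$, and correct the value of that limit. The main obstacle to sharpness is that one exchange can raise one opinion and lower the other. The opinions are therefore not monotone in the update times, and we have no FKG inequality. We use instead the fact that a steady state is unchanged by an extra random update. The total influence of helpful updates then equals that of harmful ones, and we bound the latter by a derivative in the parameters.

Section II describes the models and locates the ordering transition. Section III contains the percolation results for the LCCC model, and Sec. IV those for the generalised model. Section V discusses the exponents and what remains open.

## II. The LCCC and generalised LCCC models

### A. Dynamics and steady state

Agents occupy $\mathbb Z^2$. We write $|x|$ for the sup norm, $\Lambda_R=\{|x|\le R\}$ and $\partial\Lambda_R=\{|x|=R\}$. Each edge *rings* at the times of an independent rate-one Poisson process. This is random sequential updating in infinite volume. At a ring on $\{x,y\}$, simultaneously,

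$$o_x\to\min(1,\,b_xo_x+a_xo_y),\qquad o_y\to\min(1,\,b_yo_y+a_yo_x).\tag{1}$$

In the generalised model $b=\lambda$ and $a=\mu\epsilon$, with a fresh uniform mark $\epsilon\in[0,1]$ for each of the two agents. We take $0<\lambda<1$ and $0<\mu<2$. The LCCC model is the case $\mu=\lambda$. We work with nonnegative opinions, that is, in the positive one of the two symmetric phases.

A ring *involves* its two endpoints, and an edge *touches* a set if it has an endpoint there. The *clocks* are the times and edges of the rings. The constants $c,C>0$ may change from line to line.

A *backward path* runs backward in time. At each ring involving its current site $x$, it either stays and collects a factor $b_x$, or crosses the edge and collects $a_x$. Its weight is the product of these factors. The probability that some backward path from a given site makes at least $k$ jumps in time $t$ is at most $(4t)^k/k!$. Hence the evolution over a bounded interval is well defined.

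This evolution is nondecreasing in the initial opinions and in the coefficients, and concave in the initial opinions on $[0,\infty)^{\mathbb Z^2}$. Without the cap at $1$ it would be linear, with sums of path weights as matrix elements.

Start all opinions at $1$ and send the starting time to $-\infty$. The decreasing limit $o(t)$ is the largest stationary state. We call it the *steady state* and write $o=o(0)$. If $Z_t$ is the total weight of backward paths of duration $t$ from the origin, then

$$o_0\le Z_t,\qquad \mathbb EZ_t=e^{4t(\lambda+\mu/2-1)}.\tag{2}$$

The model is *ordered* if $O=\mathbb Eo_0>0$.

Freezing the sites outside $x+\Lambda_R$ at $0$ or at $1$ gives, by the same construction, stationary processes $v^{x,R}\le o\le u^{x,R}$. They depend only on the edges touching the box, and both bounds improve as the box grows.

**Theorem 1.** *The LCCC model is ordered exactly for $\lambda>\lambda_c$, where $2/3<\lambda_c\le e/4$. Moreover $O\to0$ as $\lambda\downarrow\lambda_c$.*

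The number $e/4\approx0.6796$ also occurs in [7], as the threshold of a single-agent random map.

### B. A finite-size criterion for order

Fix a site $x$, an integer $K$ and a time interval. Let $W$ be the total weight of the backward paths that run through the interval from $x$ to $x$ without leaving $x+\Lambda_K$. Let $N$ count the rings in the interval on edges touching this box, and put $Q=1+\mu$. Then $\lambda^N\le W\le Q^N$.

An opinion of at most $Q^{-N}$ at $x$, with zeros elsewhere, cannot activate the cap in the box. So whenever the sites of the box follow (1),

$$o_x(\text{end})\ge W\min\big(o_x(\text{start}),\,Q^{-N}\big).\tag{3}$$

**Lemma 1.** *The following are equivalent:*

1. *The model is ordered.*
2. *$\limsup_{t\to\infty}t^{-1}\mathbb E\log Z_t>0$.*
3. *$\mathbb E\log W>0$ for some $K$ and some interval length $t_0$.*

Criteria linking persistence to a growth exponent are familiar for stochastic equations on bounded domains; see, for example, [12].

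*Proof.* (3 ⇒ 1) Choose $\alpha\in(0,1]$ with $\rho=\mathbb EW^{-\alpha}<1$. Iterate the map $\ell\mapsto W\min(\ell,Q^{-N})$ over consecutive intervals of length $t_0$, starting from $1$ in the remote past. The decreasing limit $\ell_x$ is defined at multiples of $t_0$ and depends only on the edges touching $x+\Lambda_K$. By (3), $\ell_x\le v^{x,K}_x$.

One step sends $\ell^{-\alpha}$ to at most $W^{-\alpha}\ell^{-\alpha}+(Q^N/W)^\alpha$. With $C_1=\mathbb E(Q^N/W)^\alpha/(1-\rho)$, this gives

$$\mathbb E\ell_x^{-\alpha}\le C_1,\qquad \mathbb E\big[\ell_x(t+jt_0)^{-\alpha}\mid\text{rings before }t\big]\le\rho^j\ell_x(t)^{-\alpha}+C_1.\tag{4}$$

In particular $o_x\ge\ell_x>0$.

(1 ⇒ 2) A positive opinion never returns to zero. By stationarity, a zero therefore cannot have a positive neighbour. Ergodicity under lattice shifts then gives $o_0>0$ almost surely.

By (2), order forces $\lambda+\mu>1$. Repeated rings with large marks then make $W$ unbounded, already for $K=1$ and unit time. Hence $c_1=\mathbb E\log^+(Wo_0)>0$, where $W$ is independent of $o_0$.

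Let $o^k$ be the state at time $k$ started from all ones at time $0$. Let $X_k$ be the logarithm of the opinion at the origin at time $n$ when the cap is removed after time $k$. Then $X_0$ has the law of $\log Z_n$, and $X_n=\log o^n_0$.

Let $\tilde o$ be the result of evolving $o^k$ for unit time without the cap. Let $z_y$ be the total weight of paths from $(0,n)$ to $(y,k+1)$, and put $p_y=z_y/\sum_{y'} z_{y'}$. Since $o^{k+1}\le\min(1,\tilde o)$, Jensen's inequality gives

$$X_k-X_{k+1}\ge\log\Big(1+\sum_yp_y(\tilde o_y-o_y^{k+1})\Big)\ge\sum_yp_y\log^+\tilde o_y .$$

The vector $p$ is independent of the translation invariant field $\tilde o$, and $o^k\ge o(k)$. So the right side has mean at least $c_1$, and

$$\mathbb E\log Z_n\ge c_1n+\mathbb E\log o_0^n.$$

Now $n^{-1}\log o_0^n\to0$ in probability, because $o^n_0\ge o_0(n)>0$. The convergence also holds in mean, because $o_0^n\ge\lambda^{N'}$ with $N'$ Poisson of mean $4n$.

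(2 ⇒ 3) The number of sites reached by backward paths of duration $t$ has mean $O(t^2)$. So for some $t$, the endpoint of largest total weight, with ties broken uniformly, carries a weight whose logarithm has mean $\gamma>0$. The law of this endpoint is symmetric and has finite variance.

Concatenate $n$ such steps. The logarithm of the weight is $\gamma n+o(n)$ and the displacement is $O(\sqrt n)$, both in probability. Return to the origin along a shortest route, waiting for each required edge to ring. This costs $O(\sqrt n)$ in time and in logarithmic weight. Then stay at the origin until the total duration is $t_0=nt+n^{3/4}$.

For $K=\infty$ we obtain $n^{-1}\log W\ge\gamma/2$ with probability tending to one. The path that never moves shows that the negative parts of $n^{-1}\log W$ are uniformly integrable. Thus $\mathbb E\log W>0$ for large $n$, and monotone convergence gives a finite $K$. ∎

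Since $\mathbb E\log W$ is continuous in $(\lambda,\mu)$, the ordered region is open.

### C. Location of the ordering threshold

**Lemma 2.** *If $\mathbb E\log(\lambda+\mu\epsilon)>0$, the model is ordered.*

*Proof.* Let a backward walker stay or jump with probabilities proportional to $b$ and $a$. Then $Z_t$ is the average, over the walker's choices, of the product of $b+a$ over the rings it meets. These rings arrive at rate $4$ with independent marks. Jensen's inequality gives $\mathbb E\log Z_t\ge4t\,\mathbb E\log(\lambda+\mu\epsilon)$, and Lemma 1 applies. ∎

**Lemma 3.** *If $\lambda+\mu/2=1$, the model with parameters $(1+\eta)(\lambda,\mu)$ is not ordered for small $\eta>0$.*

*Proof.* We adapt Lacoin's change of measure for two-dimensional directed polymers [13]; see also [14].

*Size biasing.* Weighting the rings by the total weight of paths from $x$ produces a probability law $\tilde{\mathbb P}_x$, described as follows. A walk $S$ from $x$ crosses each adjacent edge at rate $\mu/2$. Given $S$, the edges at its current position ring at rate $\lambda$ instead of $1$. Each jump is an additional ring, at which the mark of the site being left has density $2\epsilon$. Nothing else changes. This follows by summing over the jumps of the path and using $1-\lambda=\mu/2$.

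*A distinguishing event.* We claim that for each $\delta>0$ there are a square integer $T$ and an event $\mathcal A$, depending on a time interval of length $T$, such that

$$\mathbb P(\mathcal A)\le\delta,\qquad\tilde{\mathbb P}_x(\mathcal A^c)\le\delta\quad(x\in\Lambda_{\sqrt T}).$$

Let $\xi_{x,i}$ be the sum of $\epsilon-\frac12$ over the marks that update $x$ in the $i$th unit interval. Put

$$X=\sum_{1\le i<j\le T}\ \sum_{x,y\in\Lambda_{M\sqrt T}}\frac{\mathbf 1\{|y-x|\le M\sqrt{j-i}\}}{j-i}\,\xi_{x,i}\,\xi_{y,j}.$$

Under $\mathbb P$ the $\xi_{x,i}$ have mean $0$ and variance $1/3$. They are uncorrelated in $x$ and independent in $i$. Hence $\mathbb EX^2\le C_MT^2\log T$.

Under $\tilde{\mathbb P}_x$, let $n_i$ be the number of jumps of $S$ in interval $i$. The $n_i$ are independent and Poisson of mean $2\mu$. Given $S$, write $\xi=m+\bar\xi$, where $m_{y,i}$ is $1/6$ times the number of jumps out of $y$ in interval $i$. The $\bar\xi_{y,i}$ are centred, uncorrelated in $y$ and independent in $i$. Their variances are at most $1/3+d_{y,i}$, where $d_{y,i}\ge0$ and $\sum_yd_{y,i}\le n_i$.

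The part of $X$ quadratic in $\bar\xi$ therefore has second moment at most $C_MT^2\log T$. In the linear part, the coefficient of $\bar\xi_{y,i}$ is at most $\Gamma_i=\sum_{j\ne i}n_j/|j-i|$, and the sum of these coefficients over $y$ is at most $C_M\sum_jn_j$. Its second moment is thus at most

$$\tilde{\mathbb E}_x\sum_i\Big(C_M\Gamma_i\sum_jn_j+n_i\Gamma_i^2\Big)\le C_MT^2\log T .$$

The remaining part $X^{0}$ is at most $Y=\frac1{36}\sum_{i<j}n_in_j/(j-i)$. The variable $Y$ has mean $(\mu^2/9+o(1))T\log T$ and variance $O(T\log^2T)$.

A pair $i<j$ contributes to $Y-X^0$ only if $S$ leaves $\Lambda_{M\sqrt T}$, or moves more than $M\sqrt{j-i}$ during the intervals $i,\dots,j$. By Doob's inequality this has probability at most $C/M^2$. Cauchy–Schwarz then gives $\tilde{\mathbb E}_x(Y-X^0)\le(C/M)T\log T$. So $\mathcal A=\{X\ge\mu^2T\log T/18\}$ proves the claim, on choosing first $M$ and then $T$ large.

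*Coarse graining.* Tile the lattice with squares of side $\sqrt T$, indexed by $\mathbb Z^2$. Split $Z_{nT}=\sum_zZ^{z}$ according to the squares $z_0=0,z_1,\dots,z_n$ occupied at multiples of $T$. Let $g=\prod_kg_k$, where $g_k=\delta$ on the translate of $\mathcal A$ to time block $k$ and square $z_{k-1}$, and $g_k=1$ otherwise.

The time blocks are independent, so $\mathbb Eg^{-1}\le2^n$. Size biasing and the exponential tails of $S_T/\sqrt T$ give

$$\mathbb E[gZ^z]\le\prod_k\min\big(2\delta,\,Ce^{-|z_k-z_{k-1}|}\big),$$

with $C$ independent of $T$. By Cauchy–Schwarz, for small $\delta$,

$$\mathbb EZ_{nT}^{1/2}\le\sum_z\big(\mathbb Eg^{-1}\,\mathbb E[gZ^z]\big)^{1/2}\le\Big(\sum_{w\in\mathbb Z^2}\sqrt{2\min(2\delta,Ce^{-|w|})}\Big)^n\le e^{-n}.$$

*Perturbation.* Let $Z'$ and $Z''$ be the path sums with parameters multiplied by $1+\eta$ and $(1+\eta)^2$. Cauchy–Schwarz over paths gives $Z'\le(ZZ'')^{1/2}$. Hence

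$$\mathbb E(Z'_{nT})^{1/2}\le(\mathbb EZ_{nT}^{1/2})^{1/2}(\mathbb EZ''_{nT})^{1/4}\le e^{-n/2+nT(2\eta+\eta^2)}.$$

This tends to zero for small $\eta$, and (2) finishes the proof. ∎

*Proof of Theorem 1.* The ordered set of $\lambda$ is open and increasing. Lemma 3 gives $\lambda_c>2/3$. Lemma 2 gives $\lambda_c\le e/4$, since $\mathbb E\log(\lambda+\lambda\epsilon)=\log(4\lambda/e)$. Finally, $O$ is a decreasing limit of continuous nondecreasing functions of $\lambda$. It is therefore right-continuous, and it vanishes at $\lambda_c$. ∎

## III. Percolation in the square lattice LCCC model

Call $x$ *open* if $o_x\ge\Omega$. Let $\theta_n$ be the probability that an open nearest-neighbour path joins $0$ to $\partial\Lambda_n$, and set $\theta_n=1$ for $n\le0$. The model *percolates* if $\lim_n\theta_n>0$. Let $\lambda_c^p(\Omega)$ be the infimum of the $\lambda$ for which it does.

**Theorem 2.** *Let $0<\Omega\le1$ in the LCCC model.*

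**(a)** *We have $\lambda_c\le\lambda_c^p(\Omega)<1$, and $\lambda_c^p(\Omega)\to\lambda_c$ as $\Omega\to0$. For $\Omega\le\Omega'\le1$,*

$$\lambda_c^p(\Omega)\le\lambda_c^p(\Omega')\le(\Omega'/\Omega)\,\lambda_c^p(\Omega).$$

*Also $\lambda_c^p(\Omega)>\lambda_c$ for $\Omega\ge0.94$, and $\lambda_c^p(1)\ge0.719$.*

**(b)** *For every $\lambda>\lambda_c$, the covariance of the events "$x$ is open" and "$y$ is open" is at most $Ce^{-c|x-y|}$ in absolute value.*

**(c)** *For every $\lambda<\lambda_c^p(\Omega)$ there is $c>0$ such that $\theta_n\le e^{-cn}$ for all $n\ge1$.*

**(d)** *If $\lambda_c^p(\Omega)>\lambda_c$, then $\theta_n\ge c/n$ at $\lambda=\lambda_c^p(\Omega)$. In particular the mean cluster size is infinite there.*

We keep $\mu$ general in the proofs, for use in Sec. IV.

### A. Location of the threshold

We use the following consequence of [15]. A translation invariant field with a fixed finite range of dependence percolates once its density is close enough to $1$.

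*Proof of Theorem 2(a).* There are no open sites for $\lambda\le\lambda_c$. In the ordered phase, the set $\{x:\ell_x\ge\Omega\}$ consists of open sites. Its range of dependence does not depend on $\Omega$, and its density is at least $1-C_1\Omega^\alpha$ by (4). It percolates for small $\Omega$, which proves the limit.

Next fix an ordered pair $(\lambda_0,\mu)$, take $K\ge1$ from Lemma 1, and let $\lambda\uparrow1$. By (4), for small $\delta$ we have $v_0^{0,K}(-t)\ge\delta$ with probability close to $1$, uniformly in $t$ and $\lambda\ge\lambda_0$.

Restart the box at time $-t$ from $\delta$ at the origin and zeros elsewhere. For $\lambda=1$ no opinion ever decreases, so eventually the origin is at $1$ and its neighbours are positive. Thus for large $t$, with probability close to $1$, the uncapped value in (1) exceeds $1$ at the last ring involving the origin. By continuity this remains true for $\lambda$ near $1$. Hence $\mathbb P(v^{0,K}_0=1)\to1$, and the model percolates for $\lambda$ near $1$ even at $\Omega=1$. Monotonicity in $\mu$ covers the line $\mu=\lambda$.

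On that line, replacing $\lambda$ by $\lambda\Omega'/\Omega$ multiplies the uncapped value at each site's last ring by at least $\Omega'/\Omega$. This gives the displayed inequalities.

Finally, let $\epsilon_1$ and $\epsilon_2$ be the marks of $x$ at its last and second last rings. If $x$ is open, then

$$\lambda\big(\min(1,\lambda+\lambda\epsilon_2)+\epsilon_1\big)\ge\Omega.$$

These events are independent for different $x$. For $\lambda\ge2/3$, each has probability at most

$$2-\frac{(1-\lambda)^2}{2\lambda}-\frac\Omega\lambda .$$

This is below $0.556$ at $(\lambda,\Omega)=(0.68,0.94)$ and at $(0.719,1)$. The independent site threshold of $\mathbb Z^2$ is at least $0.556$ [16], and $0.68>e/4$. ∎

### B. Range of the correlations

Fix an ordered pair $(\lambda,\mu)$. Call a model of the form (1) *admissible* if its coefficients are i.i.d. over rings and agents, satisfy $\lambda\le b\le1$ and $\mu\epsilon\le a\le2$, and $a$ is independent of $b$ with density at most $1/\mu$. The quantities $W$ and $\ell_x$ are always computed from $(\lambda,\mu)$. By monotonicity they still give lower bounds.

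Let $R_x$ be the least $R$ for which $v^{x,R}_x\ge\Omega$ or $u^{x,R}_x<\Omega$ at time $0$. The edges touching $x+\Lambda_{R_x}$ then decide whether $x$ is open.

**Proposition 4.** *Uniformly over admissible models, $\mathbb P(R_x>R)\le Ce^{-cR}$.*

*Proof.* Write $u=u^{0,R}$ and $v=v^{0,R}$. We first show that

$$\mathbb E(u_0-v_0)\le Ce^{-cR}.\tag{5}$$

Cut the past into blocks of length $T=jt_0$, and put $B=\rho^{-j/2}$. Call a site $x$ *good* in a block if

- (G1) $\ell_x^{-\alpha}\le2^{-\alpha}B$ at the start of the block;
- (G2) $W^\alpha\ge B$ and $N\le C_2j$ for that block and the box $x+\Lambda_K$.

The weight $W$ of a block is at least a product of $j$ independent weights of length $t_0$. So for large $C_2$, (G2) fails with probability at most $\rho^{j/2}+e^{-j}$.

Put $n=\lfloor(R-K)/(40T)\rfloor$. Except on an event of probability at most $e^{-nT}$, every backward path of duration $nT$ from the origin makes fewer than $40nT$ jumps. We work on this typical event. All these paths then stay in $\Lambda_{R-K}$, where $u$ and $v$ obey (1) and $v_y\ge\ell_y$.

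*Contraction in one block.* Let $\psi_x=u_x/v_x-1$. Let $\psi$ be the maximum of $\psi_y$ at the start of a block, over the sites $y$ that backward paths from $x$ can reach in it. Let $\phi(\sigma)$ be the opinion at $x$ at the end of the block when it starts from $\sigma v$.

The function $\phi$ is concave, with $\phi(0)=0$ and $\phi(1)=v_x(\text{end})\le1$. Also $u_x(\text{end})\le\phi(1+\psi)$. Hence $\psi_x(\text{end})\le\psi$.

Suppose $x$ is good, and put $\sigma_0=Q^{-C_2j}$. By (3), $\phi(\sigma_0)\ge\sigma_0W\ell_x\ge2\sigma_0\phi(1)$. Concavity then gives

$$\psi_x(\text{end})\le\frac{1-2\sigma_0}{1-\sigma_0}\,\psi\le(1-\sigma_0)\psi .$$

*Every route has many good blocks.* Consider sequences $x_0=0,x_1,\dots,x_n$ with $\sum_k|x_{k+1}-x_k|\le40nT$, where $x_k$ is tested in the block $[-(k+1)T,-kT]$. Their number is at most

$$e^{40n}\Big(\sum_ze^{-|z|/T}\Big)^n\le(CT^2)^n.$$

Fix one sequence. Failures of (G2) in different blocks are independent. For (G1), put $B'=2^{-\alpha}B$. On the event $\ell_x^{-\alpha}>B'$, the right side of the second bound in (4) is at most $(\rho^j+C_1/B')\ell_x^{-\alpha}$, and the same holds for any later block. Iterating, (G1) fails at a fixed site in $i$ prescribed blocks with probability at most $(\rho^j+C_1/B')^i$.

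Distinct sites in the same class modulo $2K+2$ have independent processes $\ell_x$. If $n/2$ tests fail, then either $n/4$ fail (G2), or $n/(4(2K+2)^2)$ fail (G1) within one class. For large $j$ this has probability at most $2^{n+1}e^{-cjn}$, with $c$ independent of $j$.

Fix $j$ large. With probability at least $1-2e^{-n}$, every sequence then passes at least $n/2$ tests. Following the maximising sites block by block gives

$$\psi_0(0)\le(1-\sigma_0)^{n/2}\max_{y\in\Lambda_{R-K}}\ell_y(-nT)^{-1}.$$

By (4), the maximum exceeds $(1-\sigma_0)^{-n/4}$ with probability at most $CR^2(1-\sigma_0)^{\alpha n/4}$. This proves (5).

*From opinions to open sites.* Condition on the time and the partner $y$ of the last ring involving the origin. Just before this ring, $(u,v)$ has its stationary law, independently of the ring's coefficients. Put $\Delta=(u_0-v_0)+(u_y-v_y)$. Applying (5) to the boxes $\Lambda_R$ and $y+\Lambda_{R-1}$ gives $\mathbb E\Delta\le Ce^{-cR}$.

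The event $R_0>R$ requires $bv_0+av_y<\Omega\le bu_0+au_y$. This confines $a$ to an interval of length at most $2\Delta/v_y$. For $R>K$, its probability is therefore at most

$$C\,\mathbb E(\Delta/v_y)^{\alpha/2}\le C\big(\mathbb E\Delta^\alpha\;\mathbb E\ell_y^{-\alpha}\big)^{1/2}\le Ce^{-cR}.\qquad∎$$

Theorem 2(b) follows on replacing $o_x$ and $o_y$ by $u_x^{x,R}$ and $u_y^{y,R}$ with $R=\lfloor|x-y|/2\rfloor-1$. These two variables are independent.

### C. Influence of the update times

Fix an ordered pair $(\lambda,\mu)$, and parameters $\lambda'\in(\lambda,1)$ and $\mu'\in(\mu,2)$. Give each agent at each ring two independent bits, each equal to $1$ with probability $s$. The first selects $b=\lambda'$ instead of $\lambda$. The second selects $a=\mu'\epsilon$ instead of $\mu\epsilon$. These admissible models interpolate monotonically between $(\lambda,\mu)$ and $(\lambda',\mu')$.

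Let $\omega$ be the Poisson process of marked rings before time $0$, and $dr$ its intensity measure. Let $f(\omega)$ be the indicator of the event defining $\theta_n$, and put $D_rf(\omega)=f(\omega+r)-f(\omega)$. We use the Mecke formula [17] in its one-point and many-point forms. The one-point form is

$$\mathbb E\sum_{r\in\omega}G(r,\omega)=\int\mathbb EG(r,\omega+r)\,dr.$$

For a ring $q$, let $\iota(q)$ be the expected number of its bits that are pivotal for $f$, given the clocks. Put $I=\mathbb E\sum_q\iota(q)$. Apply Russo's formula to the bits in a bounded region, and monotonicity to the others. This gives $\theta_n'(s)\ge I$ wherever the derivative exists.

The next estimate is the central step. Comparing influences by local modification goes back to Aizenman and Grimmett [18].

**Proposition 5.** *There is $C$, independent of $n$ and of $s\in[\frac14,\frac34]$, such that*

$$\int\mathbb E|D_rf|\,dr\le CI.$$

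*Proof.* Let $t\le0$ denote the time of $r$. For small $\eta>0$, put

$$J=\int e^{\eta t}\,\mathbb E|D_rf|\,dr,\qquad J^-=\int e^{\eta t}\,\mathbb E\big(f(\omega)-f(\omega+r)\big)_+\,dr .$$

We bound $J$ uniformly in $\eta$ and then let $\eta\downarrow0$.

**Step 1: $J=2J^-<\infty$.** Let $R^*=\max_{x\in\Lambda_n}R_x$. A ring on an edge that does not touch $\Lambda_{n+R^*}$ cannot change $f$. Hence $J<\infty$ by Proposition 4.

Let $f_M$ be the same indicator computed from $v^{0,M}$. This is a stationary jump process with finitely many clocks. Its law is therefore invariant under one update of an edge chosen uniformly among those touching $\Lambda_M$. So at each time $t$, the sum over edges of $\mathbb ED_rf_M$, averaged over the coefficients of $r$, vanishes.

As $M\to\infty$ we have $f_M=f$ eventually. This holds almost surely for $\omega$ and, by the Mecke formula, for $\omega+r$ for almost every $r$. A ring whose edge does not touch $\Lambda_{n+R^*}$ cannot change any $f_M$ either. Dominated convergence gives $\int e^{\eta t}\mathbb ED_rf\,dr=0$, as required.

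**Step 2: reproducing the damage done by a ring.** Put $\sigma=\lambda/\lambda'$ and choose $m$ with $\sigma^m\le\lambda$. Set

$$\kappa=\sigma^m\min(\mu,\,1-\lambda')/\mu'.$$

For $r$ on $\{x,y\}$, let $G_r$ consist of the coefficients of $x$ at its last $m$ rings before $t$, and those of $y$ at its last $m$ rings before $t$. Obtain $\omega^+$ from $\omega$ by setting $b=\lambda'$ on $G_r$. Obtain $\omega^-$ by setting $b=\lambda$ and replacing $a$ by $\kappa a$ on $G_r$. The corresponding opinions satisfy $o^-\le o^+$.

Suppose $o_x^-\le\sigma^io_x^+$ just before the $(i+1)$th of the modified rings of $x$, and let $z$ be the partner at that ring. The new value of $o_x^-$ is at most

$$\sigma^{i+1}\big(\lambda'o_x^++\kappa\sigma^{-m}a\,o_z^+\big).$$

By the choice of $\kappa$, the bracket is at most $\min(1,\lambda'o^+_x+ao_z^+)$, which is the new value of $o_x^+$. By induction $o^-_x\le\lambda o^+_x$ at time $t$, and likewise for $y$.

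A ring reduces an opinion by at most the factor $\lambda$. Hence $f(\omega^++r)\ge f(\omega^-)$, and monotonicity gives

$$f(\omega)-f(\omega+r)\le\big[f(\omega^+)-f(\omega^-)\big]+\big[f(\omega^++r)-f(\omega^-+r)\big].\tag{6}$$

Given the clocks, each bracket has mean at most $C\sum_{q\in G_r}\iota(q)$, where the sum is over the modified rings. Here $\iota$ is evaluated for $\omega$ in the first bracket and for $\omega+r$ in the second.

To see this, change the $4m$ coefficients one at a time. Fixing $b$, or replacing $a$ by $\kappa a$, produces a law with bounded density relative to the original one. This uses $s\in[\frac14,\frac34]$ and $\kappa\mu'\le\mu$. The change of a coefficient $b$ is exactly the flip of its bit. As a function of a coefficient $a$, the indicator $f$ jumps at most once, say at $a^*$, and

$$\mathbb P(\kappa a<a^*\le a)\le C\,\mathbb P(\mu\epsilon<a^*\le\mu'\epsilon).$$

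Indeed, for $a^*\le\mu$ the two probabilities are respectively at most $a^*/(\kappa\mu)$ and equal to $a^*(1/\mu-1/\mu')$. For $a^*\ge\mu$, the first is at most $(1-a^*/\mu')_+$, which equals the second. The second is the probability that the bit is pivotal.

Now fix an integer $L\ge m$ and take $\eta\le1/L$. Call $x$ *idle* at time $t$ if fewer than $m$ rings involve it in the window $[t-L,t)$. Integrate (6) over those $r$ for which neither endpoint is idle.

For the first bracket, a given ring $q$ belongs to $G_r$ for a set of such $r$ of measure at most $7L$. For the second, the Mecke formula turns $r$ into a ring of $\omega$, and $q\in G_r$ for at most $2m$ rings $r$. Therefore

$$J^-\le C(L+m)I+J_{\rm idle},\tag{7}$$

where

$$J_{\rm idle}=\sum_x\int_{r\ni x}e^{\eta t}\,\mathbb E\big[(f(\omega)-f(\omega+r))_+\mathbf 1\{x\text{ idle at }t\}\big]\,dr.$$

It remains to make $J_{\rm idle}$ a small fraction of $J$. From now on put $y=x+(1,0)$, and let $A\ge2$ be an integer. Write $J_{\rm idle}=J_1+J_2$, according to whether more than $AL$ rings, or at most $AL$ rings, involve $y$ in the window.

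**Step 3: the neighbour is busy.** In $J_1$, at least $(A-1)L$ rings $q$ in the window lie on the three edges at $y$ other than $\{x,y\}$. These rings do not affect whether $x$ is idle. The Mecke formula gives

$$(A-1)LJ_1\le\sum_x\int_{r\ni x}\int_q e^{\eta t}\,\mathbb E\big[|D_rf(\omega+q)|\,\mathbf 1\{x\text{ idle}\}\big]\,dq\,dr,$$

where $q$ ranges over these three edges and the window. Use

$$|D_rf(\omega+q)|\le|D_rf(\omega)|+|D_qf(\omega)|+|D_qf(\omega+r)|.$$

The first term contributes at most $6LJ$. For a given $q$ there are two choices of $x$, the possible $r$ have measure at most $4L$, and the time weight changes by at most a factor $e$. So the second term contributes at most $8eLJ$.

In the third term, apply the Mecke formula to $r$. Idleness forces $r$ to be one of the first $m$ rings involving $x$ after $q$. The contribution is at most $2emJ$. Altogether $J_1\le34J/(A-1)$. Fix $A$ so that $J_1\le J/8$.

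**Step 4: the neighbour is not busy.** Since $\lambda+\mu>1$, we can choose $a_0<\mu$ with $\lambda+a_0>1$. Choose $k$ with

$$\min(\lambda,a_0)(\lambda+a_0)^{k-1}\ge1.$$

A *burst* consists of $k$ rings on $\{x,y\}$ with all coefficients $a\ge a_0$, and with no other ring involving $x$ or $y$ between them. After its first ring, both opinions are at least $\min(\lambda,a_0)$ times their previous maximum. Each further ring multiplies their minimum by at least $\lambda+a_0$, up to the cap. So inserting a burst lowers no opinion.

Cut the window into $2(A+1)L$ equal intervals. In $J_2$, at least half of them contain no ring involving $x$ or $y$. The bursts $H=(h_1,\dots,h_k)$ lying inside one of these free intervals have total measure at least $c_AL$, with $c_A>0$ independent of $L$.

If $f(\omega)=1$ and $f(\omega+r)=0$, each such burst satisfies $f(\omega+H)=1$. Consequently

$$1\le|D_rf(\omega+H)|+\sum_{i=1}^k|D_{h_i}f(\omega+r+h_1+\dots+h_{i-1})|.$$

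Integrate over $H$ and $r$, keeping the idleness of $x$ in $\omega$. On the right, enlarge the range of $H$ to all $k$-tuples of rings on $\{x,y\}$ in the window with mutual time distances at most $1$.

For the first term, apply the Mecke formula to $H$. The resulting configuration has at most $m+k$ rings involving $x$ in the window. The contribution is therefore at most $2(m+k)^kJ$.

For the $i$th remaining term, integrate out $h_{i+1},\dots,h_k$, at a cost of at most $2^k$. Then apply the Mecke formula to $r,h_1,\dots,h_{i-1}$. By idleness, each of these is among the $m+k$ rings involving $x$ just before $h_i$, or the $m+k$ just after it. The contribution is at most $e\,2^k(2m+2k)^kJ$.

Thus $c_ALJ_2\le CJ$, with $C$ independent of $L$. Fix $L$ so that $J_2\le J/8$. Step 1 and (7) now give $J/2\le CI+J/4$. Since $J<\infty$, the proposition follows. ∎

### D. Exponential decay

**Proposition 6.** *Let $\lambda<\lambda'<1$ and $\mu<\mu'<2$. If the model does not percolate at $(\lambda',\mu')$, then $\theta_n\le e^{-cn}$ at $(\lambda,\mu)$.*

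Theorem 2(c) follows by taking $\mu=\lambda$ and $\mu'=\lambda'\in(\lambda,\lambda_c^p)$.

*Proof.* We may assume that $(\lambda,\mu)$ is ordered, since otherwise no site is open. Use the interpolation of Sec. III C with $s\in[\frac14,\frac34]$. We follow the scheme of [3], with Cauchy–Schwarz in place of the FKG inequality.

Take the whole history of each edge $\mathsf e$ as one independent coordinate. Suppose an algorithm reveals coordinates one at a time and almost surely determines $f$ in finitely many steps. The OSSS inequality [3,4] states that

$$\operatorname{Var}f\le\sum_{\mathsf e}\delta_{\mathsf e}\operatorname{Inf}_{\mathsf e}.$$

Here $\delta_{\mathsf e}$ is the probability that $\mathsf e$ is revealed, and $\operatorname{Inf}_{\mathsf e}$ is the probability that resampling it changes $f$. The Poincaré inequality for Poisson processes [17] states that $\operatorname{Var}G\le\int\mathbb E(D_rG)^2dr$. Applying it to each edge, and then Proposition 5, gives

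$$\sum_{\mathsf e}\operatorname{Inf}_{\mathsf e}\le2\int\mathbb E|D_rf|\,dr\le CI.$$

For $1\le k\le n$, explore the open clusters of $\partial\Lambda_k$ inside $\Lambda_n$. To test a site $x$, reveal the edges touching $x+\Lambda_R$ for $R=0,1,\dots,R_x$. This determines $f$.

A site $x$ is tested only if it lies on $\partial\Lambda_k$ or has a neighbour connected to $\partial\Lambda_k$. This has probability at most $4\theta_{||x|-k|-1}$. Put $g_i=\theta_i^{1/2}$ and $\Sigma_n=\sum_{i=0}^{n-1}g_i$. Cauchy–Schwarz and Proposition 4 give

$$\delta_{\mathsf e}\le C\sum_{x\in\Lambda_n}g_{||x|-k|-1}\,e^{-c\,\mathrm{dist}(x,\mathsf e)}.$$

The average of this bound over $k$ is at most $C\Sigma_n/n$.

Also $1-\theta_n\ge\mathbb P(o_0<\Omega)\ge c$, because a sufficiently long final run of small marks closes the origin. Hence $\theta_n\le C(\Sigma_n/n)\theta_n'$, or equivalently

$$g_n'\ge c\,\frac n{\Sigma_n}\,g_n\quad\text{for almost every }s\in[\tfrac14,\tfrac34].\tag{8}$$

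The increment of a nondecreasing function is at least the integral of its derivative, so we may integrate (8).

By assumption $g_n(\frac34)\to0$. Thus $T_n=\sum_{i=1}^ng_i/i$ is $o(\log n)$ at $s=\frac34$. On the other hand, (8) gives

$$T_n'\ge c\sum_{i=1}^n g_i/\Sigma_i\ge c\log\Sigma_{n+1}.$$

Integrating over $[\frac58,\frac34]$ yields $\Sigma_n(\frac58)\le\sqrt n$ for large $n$. Integrating (8) over $[\frac12,\frac58]$ then gives $g_n(\frac12)\le e^{-c\sqrt n}$, so $\Sigma_n(\frac12)$ is bounded. A last integration over $[\frac14,\frac12]$ gives $g_n(\frac14)\le e^{-cn}$. Monotonicity extends this to $s=0$. ∎

### E. Behaviour at the threshold

*Proof of Theorem 2(d).* Let $\pi_n$ be the probability of an open path from $\Lambda_n$ to $\partial\Lambda_{2n}$. A path counted by $\pi_{10n}$ crosses two translates of this annulus. Their centres can be chosen in $n\mathbb Z^2$, on $\partial\Lambda_{10n}$ and $\partial\Lambda_{18n}$, so there are boundedly many choices.

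Replacing $o_x$ by $u^{x,n}_x$ enlarges the two crossing events and makes them independent. By Proposition 4, uniformly in $\lambda\ge\lambda_c^p$,

$$\pi_{10n}\le C_3\big(\pi_n+Cn^2e^{-cn}\big)^2 .$$

So if $\pi_n<1/(4C_3)$ for one sufficiently large $n$, then $\pi_{10^in}\to0$ and there is no percolation.

Each $o_x$ is nondecreasing and right-continuous in $\lambda$, and hence so is $\pi_n$. If the strict inequality held at $\lambda_c^p$, it would also hold slightly above $\lambda_c^p$, which is impossible. Therefore $8n\theta_n\ge\pi_n\ge1/(4C_3)$ for all large $n$. The cluster of the origin has at least $n$ sites with probability at least $\theta_n$, so its mean size is infinite. ∎

## IV. Percolation in the generalised LCCC model

For fixed $\mu$, let $\lambda_c(\mu)$ and $\lambda_c^p(\mu,\Omega)$ be the ordering and percolation thresholds in $\lambda$. Let $\lambda^*(\mu)\in(0,1)$ be the solution of $\int_0^1\log(\lambda+\mu\epsilon)\,d\epsilon=0$.

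**Theorem 3.** *Let $0<\mu<2$ and $0<\Omega\le1$.*

**(a)** *We have $1-\mu/2<\lambda_c(\mu)\le\lambda^*(\mu)$. Thus the mean-field boundary of [8] is never exact on the square lattice.*

**(b)** *We have $\lambda_c(\mu)\le\lambda_c^p(\mu,\Omega)<1$, and $\lambda_c^p(\mu,\Omega)\to\lambda_c(\mu)$ as $\Omega\to0$. Parts (b) and (d) of Theorem 2 hold with these thresholds.*

**(c)** *The probability $\theta_n$ decays exponentially whenever $\lambda<\lim_{\mu'\downarrow\mu}\lambda_c^p(\mu',\Omega)$. For each $\Omega$, this limit equals $\lambda_c^p(\mu,\Omega)$ for all but countably many $\mu$.*

**(d)** *For $\mu\le1$, the two transitions are distinct at $\Omega=1$:*

$$\lambda_c(\mu)<1-0.444\mu\le\lambda_c^p(\mu,1).$$

*Proof.* Part (a) follows from Lemmas 2 and 3. The arguments of Secs. III A, B and E prove (b). Part (c) follows from Proposition 6, since $\lambda_c^p$ is monotone in $\mu$ and so has only countably many jumps.

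For (d), an open site requires $\lambda+\mu\epsilon\ge1$ at its last ring. These events are independent over sites, and have probability below $0.556$ when $\lambda<1-0.444\mu$. By [16] there is then no percolation.

The function $\mu\mapsto\mathbb E\log(1+\mu(\epsilon-0.444))$ is concave and vanishes at $0$. At $\mu=1$ it equals

$$1.556\log1.556-0.556\log0.556-1>0.$$

It is therefore positive on $(0,1]$. By Lemma 2 the model is ordered at $\lambda=1-0.444\mu$, and the ordered region is open. ∎

Part (d) covers both generalised cases simulated in [9].

## V. Discussion

We have shown that opinion clusters in the square lattice LCCC model undergo a sharp percolation transition for every $\Omega$. The threshold is continuous in $\Omega$ and tends to $\lambda_c$ as $\Omega\to0$. These statements, and our bounds on $\lambda_c^p$, are consistent with the simulations of [9]. The limit, however, is strictly larger than $2/3$. Our proof gives no useful estimate of the gap, which may be too small for those simulations to resolve.

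Two observations bear on the proposed universality class. The first is elementary. If $n_S$ is the number of clusters of size $S$ per site, then $\sum_SSn_S\le1$. An asymptotic law $n_S\asymp S^{-\tau}$ therefore requires $\tau>2$, and the value $1.82$ can only describe a limited range of sizes.

The second is Proposition 4. At any percolation threshold above $\lambda_c$, the state of a site is decided by independent noise within a radius that has exponential tails. There are thus no power-law correlations of the kind that change percolation exponents in Weinrib's criterion [19]. That criterion is heuristic. It predicts the ordinary values $\beta/\nu=5/48$ and $1/\nu=3/4$, but we have not proved them.

We have also not proved that the infinite cluster is absent at the threshold, or that $\lambda_c^p(\Omega)>\lambda_c$ for $\Omega<0.94$. In the generalised model, sharpness in $\lambda$ remains open for a possible countable set of values of $\mu$.
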